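\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\init}{in}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem*{blanktheorem}{Theorem}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
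\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Degree bounds for the generic freeness of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a smooth algebra over a Noetherian domain $A$ containing a field, and let $I\subset R$ be an ideal given by equations of degree at most $d$ in $n$ variables. In characteristic zero, we show that all the modules $\HH^i_I(R)$ become $A$-free after inverting a polynomial of degree at most $(32d)^n$ in the coefficients of the equations. This is optimal except for the value of the constant $32$. The proof rests on a criterion for freeness, in terms of Euler characteristics, that holds over every Noetherian $\QQ$-algebra. In characteristic $p$ we obtain the bound $p^{C(n)d^n}$, and we show that growth exponential in a power of $d$ really occurs.
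\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's generic freeness lemma concerns finitely generated modules. The subject of this paper is the following analogue for local cohomology.

\begin{blanktheorem}[Cid-Ruiz -- Smirnov {\cite[Theorem B]{CRS}}]
Let $I$ be an ideal in a smooth algebra $R$ over a Noetherian domain $A$. Assume that $A\supset\QQ$, or that $A\supset\FF_p$ and some nonempty open subset of $\Spec(A)$ is regular. Then, for some $0\neq a\in A$, all the modules $\HH^i_I(R)\otimes_AA_a$ are $A_a$-free.
\end{blanktheorem}

\noindent
Generic freeness of local cohomology is also known when $R/I$ is finite over $A$, by work of Smith \cite{Smith} that was extended by Hochster and Yao \cite{HY}. Ballico, Cid-Ruiz and Singh \cite{BCS} recently applied the theorem above to the cohomology of thickenings.

The proof in \cite{CRS} extracts $a$ from Bernstein--Sato functional equations or from a root of an $F$-module. It gives no bound for $a$, and we know of none in the literature. We have two aims:
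\begin{itemize}
\item[(a)] to determine how large $a$ has to be;
\item[(b)] to recognize from the fibers an open set on which local cohomology is free.
\end{itemize}

\begin{setup}\label{setup}
Let $A$ be a Noetherian ring containing a field and $P=A[x_1,\dots,x_n]$. Let $R$ be a quotient of $P$ that is smooth over $A$ of pure positive relative dimension. Let $I\subset R$ be an ideal whose preimage $J\subset P$ is generated by polynomials $f_1,\dots,f_r$ of degree at most $d$, where $d\ge1$. An element of $A$ has \emph{complexity at most $\delta$} if it can be written as a polynomial of degree at most $\delta$, over the prime field, in the coefficients of $f_1,\dots,f_r$.
\end{setup}

The condition on the relative dimension is only used to pass from projective to free modules (see Remark~\ref{rem_etale}).

\subsection*{Degree bounds}
Let $\delta_p(n,d)$ be the least $\delta$ with the following property: whenever $A$ is a domain of characteristic $p\ge0$ in Setup~\ref{setup}, there is $0\ne a\in A$ of complexity at most $\delta$ such that all the $\HH^i_I(R)\otimes_AA_a$ are $A_a$-free. Our main result determines its growth in characteristic zero.

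\begin{headthm}[Theorem~\ref{thm_zero}, Proposition~\ref{prop_lower_zero}]\label{thmA}
Assume Setup~\ref{setup}, with $A$ a domain containing $\QQ$. There is $0\neq a\in A$ of complexity at most $(32d)^n$ such that $\HH^i_I(R)\otimes_AA_a$ is $A_a$-free for all $i\geq 0$. Conversely, $\delta_0(n,d)\ge(n+1)d^n$, and there is an absolute constant $h$ such that
\[
\delta_0(n,d)\ \ge\ 2^{\lfloor n/h\rfloor}d^n\qquad\text{for all $n$ and all even $d$.}
\]
\end{headthm}

For example, if $A=\CC[t_1,\dots,t_m]$ and the $f_j$ have degree at most $e$ in $t$, then $\deg(a)\le e(32d)^n$, whatever $m$ and $r$ are. The lower bounds already hold for $m=e=1$. The number $(n+1)d^n$ is the degree of the resultant, and one might expect it to be the worst case. The last assertion shows that it is not: a factor exponential in $n$ is necessary.

The answer in positive characteristic is of a different size.

\begin{headthm}[Theorem~\ref{thm_pos}, Proposition~\ref{prop_lower_pos}]\label{thmB}
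Assume Setup~\ref{setup}, with $A$ a domain containing $\FF_p$. There is $0\neq a\in A$ of complexity at most $p^{C(n)d^n}$ such that $\HH^i_I(R)\otimes_AA_a$ is $A_a$-free for all $i\geq 0$; here $C(n)$ depends only on $n$. Conversely, for each $p$ and each $n\ge6$ there is $c>0$ such that
\[
\delta_p(n,d)\ \ge\ \exp\big(c\,d^{(n-5)/4}\big)\qquad\text{for all $d\gg0$.}
\]
\end{headthm}

No hypothesis on the regular locus of $A$ is needed. Unlike in Theorem~\ref{thmA}, the two exponents of $d$ do not match, and we leave the following open.

\begin{question}
For fixed $p>0$ and $n$, what is the order of growth of $\log\delta_p(n,d)$?
\end{question}

\subsection*{A numerical criterion}
Suppose that $A\supset\QQ$. For $f\in P$ and $\pp\in\Spec(A)$ put
\[
\nu_f(\pp)=(-1)^n\,\chi\big(\mathbb{A}^n_{\kappa(\pp)}\setminus V(f)\big).
\]
Here $\chi$ is the Euler characteristic of algebraic de Rham cohomology, which over $\CC$ is the topological one. Put $g_c=\prod_{i=1}^n(x_i-c)(x_i-c-1)$ for $c\in\QQ$, and $f_S=\prod_{j\in S}f_j$ for a set $S$ of indices.

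\begin{headthm}[Theorem~\ref{thm_criterion}]\label{thmC}
Assume Setup~\ref{setup} with $A\supset\QQ$. Suppose that $\nu_{g_cf_S}$ is constant on $\Spec(A)$ for all $c\in\{0,2,\dots,2n\}$ and $S\subset\{1,\dots,r\}$. Then each $\HH^i_I(R)$ is $A$-projective and commutes with arbitrary base change. It is $A$-free if $\Spec(A)$ is connected.
\end{headthm}

These functions are always locally constant on a dense open set. So we get generic freeness even over non-reduced rings, where Grothendieck's lemma fails.

The locus where the Euler characteristic of such a family drops is called the \emph{Euler discriminant} \cite{Esterov,TW}. Over a smooth complex base, Matsubara-Heo \cite{MH} identified it with the singular locus of a Mellin transform in the sense of Loeser and Sabbah \cite{LS}. What connects this with freeness is our observation that a $D$-module on which $g_c$ is invertible is a \emph{pure} $A$-submodule of its Mellin transform (Proposition~\ref{prop_pure}). Theorem~\ref{thmA} then follows by elimination from Huh's formula for the Euler characteristic \cite{Huh}. The upper bound in Theorem~\ref{thmB} follows the strategy of \cite{CRS}, which is based on Lyubeznik's roots \cite{LyF}. The added ingredient is a bound on the number of Frobenius steps needed to reach a root.

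\subsection*{Outline}
Section~\ref{sec_red} contains reductions valid in all characteristics. Theorem~\ref{thmC} is proved in Section~\ref{sec_mellin}, the upper bounds in Section~\ref{sec_upper}, and the lower bounds in Section~\ref{sec_examples}.

\smallskip\noindent
\textbf{Convention.} Rings other than rings of differential operators are commutative. An $A$-linear map is \emph{pure} if it is injective after tensoring with any $A$-module.

\section{Projectivity and elimination}\label{sec_red}

In this section we reduce to ideals with $n+1$ generators in a polynomial ring, and from freeness to projectivity. We use the following known facts.

\begin{theorem}\label{thm_known}
\begin{enumerate}
\item A countably generated pure submodule of a projective module is projective.
\item Projectivity descends along faithfully flat ring maps.
\item Over a Noetherian ring with connected spectrum, a projective module that is not finitely generated is free.
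\end{enumerate}
\end{theorem}

For (i) and (ii), see \cite[Part II]{RG} and \cite[Tags 059N, 059X, 05A9]{Stacks}; the submodule in (i) is flat and Mittag-Leffler. Part (iii) is \cite[Corollary 4.5]{Bass}.

\begin{lemma}\label{lem_smooth}
Assume Setup~\ref{setup}, and suppose that all the $\HH^i_J(P)$ are $A$-projective. Then each $\HH^i_I(R)$ is $A$-projective and commutes with arbitrary base change. It is $A$-free if $\Spec(A)$ is connected.
\end{lemma}

\begin{proof}
The kernel $\aaa$ of $P\to R$ is locally generated by a regular sequence of some fixed length $c$. Let $N=\HH^c_\aaa(P)$. By smoothness, the map from the $\aaa$-adic completion of $P$ to $R$ has an $A$-algebra section. This makes $N$ an $R$-module, and $\HH^{i+c}_J(P)\cong\HH^i_J(N)\cong\HH^i_I(N)$. The filtration of $N$ by the modules $(0:_N\aaa^k)$ has quotients $\Ext^c_P(\aaa^{k-1}/\aaa^k,P)$. These are projective $R$-modules, and the first is invertible. Hence $R$ is a direct summand of some $N^{\oplus m}$, and $\HH^i_I(R)$ is a direct summand of $\HH^{i+c}_J(P)^{\oplus m}$. So it is projective. Base change holds because the \v{C}ech complex is a bounded complex of flat $A$-modules with flat cohomology.

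Suppose that $\HH^i_I(R)$ is finitely generated over $A$. Each of its fibers is then a local cohomology module of finite length of the regular ring $R\otimes_A\kappa(\pp)$. Such a module is injective \cite{HuSh,LyD}. It is therefore zero, as all maximal ideals of this ring have positive height. Thus $\HH^i_I(R)=0$. In the remaining case Theorem~\ref{thm_known}(iii) applies.
\end{proof}

\begin{remark}\label{rem_etale}
Every smooth algebra is a finite product of smooth algebras of pure relative dimension, and the first paragraph of the proof allows relative dimension zero. So our upper bounds and Theorem~\ref{thmC} hold for every smooth $R$ with ``projective'' in place of ``free''. A projective module over a Noetherian domain is generically free, so they contain \cite[Theorem B]{CRS}.
\end{remark}

The next lemma is a form of Canny's perturbed resultant \cite{Canny}.

\begin{lemma}\label{lem_elim}
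Let $B$ be a Noetherian domain, $s\ge0$, $v=n+s$ and $z=(x_1,\dots,x_n,y_1,\dots,y_s)$. Let $G_0,\dots,G_v\in B[z]$ have degree at most $d$ in $x$ and at most $1$ in $y$. Then there is $0\ne b\in B$ such that:
\begin{enumerate}
\item $b$ is an integer polynomial in the coefficients of $G_0,\dots,G_v$, of degree at most $\binom vn d^n$ in those of each $G_k$;
\item $b$ lies in every minimal prime of $(G_0,\dots,G_v)$ of height $v+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{Res}$ be the resultant of $v+1$ forms of bidegree $(d,1)$ on $\PP^n\times\PP^s$. It is an integer polynomial of degree $\binom vnd^n$ in each form, and over a field it vanishes exactly when the forms have a common geometric zero (see \cite[Chapters 3 and 13]{GKZ}). The forms $H_k=\sum_{i+j=k}x_i^dy_j$, $0\le k\le v$, have no common zero, since they are the coefficients of $(\sum x_i^dT^i)(\sum y_jT^j)$. Set $x_0=y_0=1$. Then $\mathrm{Res}(G+\varepsilon H)\in B[\varepsilon]$ is nonzero. Write it as $\varepsilon^m\rho(\varepsilon)$ with $b=\rho(0)\neq0$. Clearly (i) holds.

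Let $\qq$ be as in (ii), and let $\fP\subset(\qq,\varepsilon)$ be a minimal prime of $(G+\varepsilon H)\subset B[z,\varepsilon]$. Its height is at most $v+1$. If $\varepsilon\in\fP$, then $\fP=(\qq,\varepsilon)$ by the minimality of $\qq$, and this has height $v+2$. So $\varepsilon\notin\fP$. Since $\mathrm{Res}(G+\varepsilon H)\in\fP$, we get $\rho\in\fP$, and so $b\in\qq$.
\end{proof}

\begin{lemma}\label{lem_few}
Fix $p\ge0$, $n$, $d$ and $\delta$. Suppose that, for every Noetherian domain $A$ containing a field of characteristic $p$ and all nonzero $f_0,\dots,f_n\in P$ of degree at most $d$, the modules $\HH^i_{(f_0,\dots,f_n)}(P)$ all become projective after inverting a nonzero element of complexity at most $\delta$. Then $\delta_p(n,d)\le\delta+(n+1)d^n$.
\end{lemma}

\begin{proof}
Assume Setup~\ref{setup} with $A$ a domain; we may suppose $J\ne0$. Let $A'=A[c_{ij}]$ be a polynomial ring, $f_i'=\sum_jc_{ij}f_j$ for $0\le i\le n$, and $J'=(f_0',\dots,f_n')\subset A'[x]$. After inverting $f_j$, the $f_i'$ can replace the variables $c_{0j},\dots,c_{nj}$. So a minimal prime of $J'$ that does not contain $J$ has height $n+1$. Lemma~\ref{lem_elim} with $s=0$ gives $0\neq b\in A'$, of degree at most $(n+1)d^n$ in the coefficients of the $f_i'$, such that $J$ and $J'$ have the same radical in $A'_b[x]$.

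Let $a'\in A'$ be the element that the hypothesis gives for $J'$. Let $a\in A$ be a nonzero coefficient of $a'b$ as a polynomial in the $c_{ij}$. It has complexity at most $\delta+(n+1)d^n$, and $A_a\to A'_{aa'b}$ is faithfully flat. We conclude by Theorem~\ref{thm_known}(ii) and Lemma~\ref{lem_smooth}.
\end{proof}

\section{Mellin transforms and Euler characteristics}\label{sec_mellin}

The goal of this section is Theorem~\ref{thmC}.

\begin{setup}\label{setup_mellin}
Let $A$ be a Noetherian $\QQ$-algebra, $P=A[x_1,\dots,x_n]$, $c\in\QQ$ and $g=g_c$. Let $\FF=\QQ(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ be a rational function field. The ring $\Lambda=A\otimes_\QQ\FF$ is Noetherian and $A$-free. Let $M$ be a left module over the ring of differential operators $P_g\langle\partial_1,\dots,\partial_n\rangle$. We write $K^\bullet(M)$ for the Koszul cochain complex of the commuting $\Lambda$-linear operators
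\[
\nabla_i=\partial_i+\frac{\alpha_i}{x_i-c}+\frac{\beta_i}{x_i-c-1},\qquad 1\le i\le n,
\]
on $M\otimes_\QQ\FF$. The \emph{Mellin transform} of $M$ is the $\Lambda$-module $\MM(M)=\HH^n(K^\bullet(M))$.
\end{setup}

We begin with one variable.

\begin{lemma}\label{lem_one}
Let $F$ be a field of characteristic zero, $g=(x-c)(x-c-1)$, and $M$ a left module over $F[x]_g\langle\partial\rangle$. Then $\nabla=\partial+\frac{\alpha}{x-c}+\frac{\beta}{x-c-1}$ is injective on $M\otimes_FF(\alpha,\beta)$, and its image meets $M$ only in $0$.
\end{lemma}

\begin{proof}
Since $g$ acts bijectively, we may replace $\nabla$ by $g\nabla=v+T$, where
\[
u=\alpha+\beta,\qquad v=-(c+1)\alpha-c\beta,\qquad T=g\partial+ux.
\]
Note that $F[u,v]=F[\alpha,\beta]$. The operator $v+T$ is injective on $M[u,v]$, and its cokernel is $M[u]$ with $v$ acting as $-T$. It remains to show that $Q(u,-T)m\ne0$ for all $0\ne Q\in F[u,v]$ and $0\ne m\in M$.

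Suppose that $m$ is not $F[x]$-torsion. If $Q$ has total degree $k$ and leading form $Q_k$, then the coefficient of $u^k$ in $Q(u,-T)m$ is $Q_k(1,-x)m\neq0$.

Otherwise, choose a square-free $q\in F[x]$ such that a power of $q$ kills $m$. Put $M_j=(0:_Mq^j)$, and say $m\in M_k\setminus M_{k-1}$. For $m'\in M_j$ we have $q^j\partial m'=-jq'q^{j-1}m'$, and $q'$ is a unit modulo $q$. Hence, for $j\ge1$, the operator $\partial$ induces an injection $M_j/M_{j-1}\to M_{j+1}/M_j$, and $T$ induces an injection $(M_j/M_{j-1})[u]\to(M_{j+1}/M_j)[u]$. These modules are torsion-free over $F[u]$. So if $Q$ has degree $l$ in $v$, then $Q(u,-T)m\notin M_{k+l-1}[u]$.
\end{proof}

Part (i) below is well known (cf.~\cite{LS,MH}). Part (ii) is the key to our approach.

\begin{proposition}\label{prop_pure}
Assume Setup~\ref{setup_mellin}.
\begin{enumerate}
\item $\HH^j(K^\bullet(M))=0$ for $j\ne n$. In particular, $\MM$ is exact.
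\item The natural $A$-linear map $M\to\MM(M)$ is pure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_i=\QQ(\alpha_1,\beta_1,\dots,\alpha_i,\beta_i)$ and $M^{(0)}=M$. Let $M^{(i)}$ be the cokernel of $\nabla_i$ on $M^{(i-1)}\otimes_{F_{i-1}}F_i$; the operators in the later variables still act on it. By Lemma~\ref{lem_one}, the sequence $\nabla_1,\dots,\nabla_n$ is regular on $M\otimes_\QQ\FF$, and
\[
M=M^{(0)}\subset M^{(1)}\subset\dots\subset M^{(n)}=\MM(M).
\]
This proves (i), and shows that $M\to\MM(M)$ is injective for every $M$. Part (ii) follows because $\MM(M)\otimes_AN=\MM(M\otimes_AN)$ for every $A$-module $N$.
\end{proof}

Over a complex variety, part (ii) of the next result is \cite[Theorem 3.1]{TW}. For a smooth complex base, compare part (iii) with \cite{MH}. We need an arbitrary base.

\begin{proposition}\label{prop_finite}
Assume Setup~\ref{setup_mellin}. Let $f\in P$, $E=\MM(P_{gf})$ and $\nu=\nu_{gf}$.
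\begin{enumerate}
\item $E$ is $\Lambda$-flat, and its fiber at $\fP\in\Spec(\Lambda)$ has dimension $\nu(\fP\cap A)$.
\item For primes $\qq\subset\pp$ of $A$ we have $\nu(\pp)\le\nu(\qq)$, with equality for $\pp$ in a dense open subset of $V(\qq)$.
\item If $\nu$ is constant, then $E$ is finitely generated over $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The complex $K^\bullet=K^\bullet(P_{gf})$ consists of flat $\Lambda$-modules. Its fiber at $\fP$ is defined over the subfield $L\subset\kappa(\fP)$ generated by $\FF$ and the coefficients of $f$. Choose $\lambda\in\CC^{2n}$ such that both $\lambda$ and $\exp(2\pi\sqrt{-1}\lambda)$ have algebraically independent coordinates over $\QQ$; almost every $\lambda$ will do. Embed $L$ in $\CC$ so that $(\alpha,\beta)\mapsto\lambda$, and let $U=\CC^n\setminus V(gf)$. Over $\CC$ our complex is the algebraic de Rham complex of a rank one connection on $U$ with regular singularities. By Deligne's comparison theorem \cite[II.6.2]{Deligne}, it computes the cohomology of the corresponding local system $\mathcal L_\lambda$. So its Euler characteristic is $\chi(U)$.

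Now choose $\lambda'$ like $\lambda$, but with coordinates algebraically independent over $L$. Both $\mathcal L_\lambda$ and $\mathcal L_{\lambda'}$ arise by extension of scalars from one local system over $\QQ(z_1,\dots,z_{2n})$, so they have the same Betti numbers. The de Rham complex for $\lambda'$ is a flat base change of $K^\bullet(L[x]_{gf})$, along the embedding $L\otimes_\QQ\FF\to\CC$ given by $\lambda'$. By Proposition~\ref{prop_pure}(i), it has cohomology only in degree $n$. Hence so does $K^\bullet\otimes_\Lambda\kappa(\fP)$, and the formula for the fiber dimension follows.

Suppose that $\HH^j(K^\bullet/\fP K^\bullet)\ne0$ for some $j<n$ and some ideal $\fP$, and take $\fP$ maximal with this property. A prime filtration shows that $\fP$ is prime. By maximality, every $b\notin\fP$ acts injectively on $\HH^j(K^\bullet/\fP K^\bullet)$. This module therefore embeds in $\HH^j(K^\bullet\otimes\kappa(\fP))=0$, a contradiction. So $K^\bullet\otimes_\Lambda N$ has cohomology only in degree $n$ for every $N$, and $E$ is flat.

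(ii), (iii) We make two observations. First, \emph{for each prime $\fP$, the module $E/\fP E$ becomes finitely generated after inverting a nonzero element of $\Lambda/\fP$}. Indeed, it is the base change of the analogous module $E_B$ over the $\FF$-subalgebra $B\subset\Lambda/\fP$ generated by the coefficients of $f$. After localizing, $B$ is smooth over $\FF$, and $E_B$ is a cohomology module of the direct image of an integrable connection. So it is a holonomic $D_{B/\FF}$-module, and hence it is $B$-coherent on a dense open set \cite[\S\S3.1--3.2]{HTT}. For $\fP=\qq\Lambda$, the inverted element may be taken in $(A/\qq)[\alpha,\beta]$. Then $\nu(\pp)=\nu(\qq)$ whenever one of its coefficients is nonzero modulo $\pp$.

Second, lift a basis of the fiber of $E$ at $\fP$ to a map $\Lambda_\fP^m\to E_\fP$. By Lazard's theorem this is a direct limit of split injections into finite free modules. So it is injective with flat cokernel. This gives the inequality in (ii). If $\nu$ is constant, then the flat cokernel has zero fibers, so it vanishes and $E_\fP$ is finitely generated. By the first observation and Noetherian induction, some finitely generated $E'\subset E$ surjects onto every fiber of $E$. Nakayama's lemma at each prime gives $E'=E$.
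\end{proof}

\begin{theorem}\label{thm_criterion}
Assume Setup~\ref{setup} with $A\supset\QQ$. Suppose that for each $c\in\{0,2,\dots,2n\}$ one of the following holds:
\begin{itemize}
\item[\rm(a)] $\nu_{g_cf_S}$ is constant for every $S\subset\{1,\dots,r\}$;
\item[\rm(b)] $f=f_1\cdots f_r$ is a non-zero-divisor in $P$, and $\nu_{g_cf}$ is constant.
\end{itemize}
Then each $\HH^i_I(R)$ is $A$-projective and commutes with arbitrary base change. It is $A$-free if $\Spec(A)$ is connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_smooth}, it is enough to show that $H=\HH^i_J(P)$ is projective. Fix $c$ and put $g=g_c$. Let $E^\bullet$ be the Mellin transform of the \v{C}ech complex of $f_1,\dots,f_r$ on $P_g$. By Proposition~\ref{prop_finite}, its terms are finitely generated projective $\Lambda$-modules. In case (b) we use here that $\MM(P_{gf_S})\subset\MM(P_{gf})$.

Let $B=\Lambda_\fP/\fP^k\Lambda_\fP$ for a prime $\fP$ and $k\geq1$. As the characteristic is zero, $B$ has a coefficient field $L\supset\FF$. In $B[x]$, each $f_j$ differs from an element of $L[x]$ by a nilpotent. So the \v{C}ech complex on $B[x]_g$ is extended from one on $L[x]_g$, compatibly with the $\nabla_i$. Hence $E^\bullet\otimes_\Lambda B$ is extended from a complex of $L$-vector spaces, and the cokernels of its differentials are $B$-free. This holds for all $\fP$ and $k$. By the local criterion for flatness, the cokernels of the differentials of $E^\bullet$ are projective. Therefore $\HH^i(E^\bullet)=\MM(H_g)$ is projective over $\Lambda$, and so over $A$.

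A prime containing $g_0,g_2,\dots,g_{2n}$ would contain two different linear factors in the same variable, which is impossible. So $H\to\bigoplus_cH_{g_c}$ is pure. By Proposition~\ref{prop_pure}(ii), $H$ is then a pure submodule of the projective $A$-module $\bigoplus_c\MM(H_{g_c})$. It is countably generated, so Theorem~\ref{thm_known}(i) applies.
\end{proof}

\begin{remark}
The criterion is not necessary. If $A=\QQ[t]$ and $I=(x^2-t)\subset A[x]$, then $\HH^1_I(A[x])$ is free, although the Euler characteristic changes at $t=0$.
\end{remark}

\section{Degree bounds for local cohomology}\label{sec_upper}

\subsection{Characteristic zero}

By Theorem~\ref{thm_criterion}, we only have to control an Euler characteristic.

\begin{proposition}\label{prop_euler}
Let $A\supset\QQ$ be a Noetherian domain and $c\in\QQ$. Let $f_0,\dots,f_n\in P$ have degree at most $d$. There is $0\neq a\in A$ of complexity at most $(2n+1)\binom{4n+1}{n}d^n$ such that $\nu=\nu_{g_cf_0\cdots f_n}$ is constant on $\Spec(A_a)$.
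\end{proposition}

\begin{proof}
Let $h_1,\dots,h_s$, where $s=3n+1$, be the $f_j$ together with the $2n$ linear factors of $g_c$. Put $v=n+s$. With indeterminates $\lambda_1,\dots,\lambda_s$, consider the following $v$ equations $G_1,\dots,G_v$ in $z=(x,y)$:
\begin{equation}\label{eq_crit}
y_jh_j(x)-\lambda_j=0\quad(1\le j\le s),\qquad\sum_{j=1}^sy_j\,\frac{\partial h_j}{\partial x_i}=0\quad(1\le i\le n).
\end{equation}
Let $\pp\in\Spec(A)$ and $U=\mathbb A^n_{\kappa(\pp)}\setminus V(h_1\cdots h_s)$. The solutions of \eqref{eq_crit} over $\overline{\kappa(\pp)(\lambda)}$ correspond to the zeros of $\sum\lambda_j\,d\log h_j$ on $U$. The $h_j$ embed $U$ as a smooth closed subvariety of a torus. For such a variety the number of zeros is $(-1)^n\chi(U)=\nu(\pp)$, by \cite[Theorem 1]{Huh} (see also \cite{FK}). The last $n$ equations define a vector bundle over $U$ whose total space has dimension $s$. By generic smoothness of its map to $\lambda$-space, the Jacobian matrix of \eqref{eq_crit} is invertible at each solution.

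Take new indeterminates $Z$ and $w=(w_1,\dots,w_v)$, and put $G_0=Z-w\cdot z$. Let $b\in B=A[\lambda,w,Z]$ be given by Lemma~\ref{lem_elim}. Let $b_0\in A[\lambda,w]$ be its leading coefficient in $Z$, and let $a\in A$ be a nonzero coefficient of $b_0$. Only $2n+1$ of the $G_k$ involve the coefficients of the $f_j$, and they do so linearly. So $a$ has the stated complexity.

Let $K=\Quot(A)$ and $\Omega=\overline{K(\lambda)}$, and let $\xi\in\Omega^v$ solve \eqref{eq_crit}. Consider the kernel of the map $B[z]\to\Omega[w]$ given by $z\mapsto\xi$ and $Z\mapsto w\cdot\xi$. It extends to a maximal ideal of $K(\lambda,w)[Z,z]$, and in this ring $(G_0,\dots,G_v)$ is zero-dimensional. So it is a minimal prime of $(G_0,\dots,G_v)$ of height $v+1$. Hence $b(\lambda,w,w\cdot\xi)=0$.

Now suppose that $a\notin\pp$. Choose a valuation ring $V$ of $\Omega$ dominating $A[\lambda]_{\pp A[\lambda]}$. Then $b_0$ is a unit for the Gauss extension of the valuation to $\Omega(w)$. So $w\cdot\xi$ has nonnegative value, which means that $\xi\in V^v$. Thus each of the $\nu((0))$ solutions over $\Omega$ reduces to a solution over the residue field of $V$, which contains $\kappa(\pp)(\lambda)$. The Jacobian matrix is invertible at the reductions, so by Taylor's formula distinct solutions have distinct reductions. Therefore $\nu((0))\le\nu(\pp)$. The opposite inequality is Proposition~\ref{prop_finite}(ii).
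\end{proof}

\begin{theorem}\label{thm_zero}
We have $\delta_0(n,d)\le C_nd^n\le(32d)^n$, where $C_n=(n+1)\big(1+(2n+1)\binom{4n+1}{n}\big)$.
\end{theorem}

\begin{proof}
Given nonzero $f_0,\dots,f_n$, invert the $n+1$ elements that Proposition~\ref{prop_euler} provides for $c=0,2,\dots,2n$. Then Theorem~\ref{thm_criterion}(b) applies, and Lemma~\ref{lem_few} gives the first inequality. For the second, note that $C_1=32$ and $C_{n+1}/C_n\le\frac32\cdot\frac53\cdot\frac{256}{27}<32$.
\end{proof}

\subsection{Positive characteristic}

We first attach a bound to the Gr\"obner basis argument of \cite[\S2]{CRS}.

\begin{lemma}\label{lem_grob}
There is a constant $c=c(n,\ell)$ with the following property. Let $A$ be a Noetherian domain containing a field. Let $\phi$ be a matrix with at most $\ell$ rows, whose entries are polynomials over $A$ of degree at most $D$ in at most $n$ variables, where $D\ge2$.
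\begin{enumerate}
\item $\Coker(\phi)$ becomes $A$-projective after inverting a nonzero element that is an integer polynomial of degree at most $D^c$ in the coefficients of $\phi$.
\item If $A$ is a field, each element of a finite length submodule of $\Coker(\phi)$ is represented by a vector of degree at most $D^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the columns of $\phi$ as linear forms $\phi_j$ in new variables $y_1,\dots,y_\ell$, and let $\aaa\subset A[x,y]$ be the ideal they generate. Then $\Coker(\phi)$ is the part of $A[x,y]/\aaa$ of degree one in $y$. Let $K=\Quot(A)$, and use the degree lexicographic order. By Dub\'e's theorem \cite{Dube}, an ideal generated by forms of degree at most $e$ in $k$ variables has a Gr\"obner basis in degrees at most $2(e^2/2+e)^{2^{k-1}}$. Apply this to the homogenized $\phi_j$, and dehomogenize. We get $B\le D^{c'}$, with $c'=c'(n,\ell)$, such that the $K$-span $W$ of the monomial multiples of the $\phi_j$ of degree at most $B$ contains a Gr\"obner basis of $\aaa K[x,y]$.

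(i) Choose a basis of $W$ among these multiples. Let $a\ne0$ be the determinant of its coefficients at the initial monomials of $W$. Its degree is $\dim W\le\binom{B+n+\ell}{n+\ell}$. By Cramer's rule, the reduced echelon basis of $W$ lies in $\aaa A_a[x,y]$. So the initial ideal of $\aaa A_a[x,y]$ is generated by monomials, and $A_a[x,y]/\aaa A_a[x,y]$ is free by \cite[Theorem 2.5]{CRS}.

(ii) Let $w\ne0$ be the normal form of such an element. It is killed modulo $\aaa$ by a nonzero polynomial in each $x_i$. So $x_i^k\init(w)\in\init(\aaa)$ for some $k$, while $\init(w)\notin\init(\aaa)$. Hence the exponent of $x_i$ in $\init(w)$ is less than $B$, and $w$ has degree at most $nB$ in $x$.
\end{proof}

\begin{setup}\label{setup_pos}
Let $A\supset\FF_p$ be a Noetherian domain. Let $J=(f_0,\dots,f_n)\subset P$, with $\deg f_j\le d$, and fix $i\ge0$. Let $F$ be the functor of base change along the Frobenius map of $P$. Let $K_e^\bullet=F^e(K_0^\bullet)$ be the Koszul cochain complex on $f_0^{p^e},\dots,f_n^{p^e}$, and $M_e=\HH^i(K_e^\bullet)$. Let $\theta\colon K_0^\bullet\to K_1^\bullet$ be multiplication by $f_S^{p-1}$ on the summand indexed by $S$. The maps $F^e(\theta)$ form a direct system with $\varinjlim M_e=\HH^i_J(P)$. We write $\theta^e\colon M_0\to M_e$ for the composite.
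\end{setup}

The next proof uses the fact that $p^{-1}$-linear maps contract degrees, as in \cite{Anderson,Zhang}.

\begin{lemma}\label{lem_root}
Assume Setup~\ref{setup_pos} with $A$ a field, and let $N$ be the kernel of $M_0\to\HH^i_J(P)$. Then $\theta^s(N)=0$ for $s=C'd^n$, where the integer $C'$ depends only on $n$.
\end{lemma}

\begin{proof}
Since $P$ is regular, $F$ is exact and preserves associated primes. So $M_e=F^e(M_0)$ and $\theta(N)\subset F(N)$. Let $N_k\subset N$ be the largest submodule of dimension at most $k$, with $N_{-1}=0$. Then $F^e(N_k)$ is the largest such submodule of $F^e(N)$. In particular, $\theta(N_k)\subset F(N_k)$.

We first show that $\theta^{s_0}(N_0)=0$ for some $s_0\le C''(n)d^n$, allowing $P$ to have fewer than $n$ variables. We may assume that $A$ is algebraically closed. Then $F(M_0)=\bigoplus_\gamma x^\gamma\otimes M_0$, where the entries of $\gamma$ lie in $\{0,\dots,p-1\}$. Write $\theta(m)=\sum_\gamma x^\gamma\otimes\kappa_\gamma(m)$. The $p^{-1}$-linear maps $\kappa_\gamma$ preserve $N_0$, and $\theta^e(m)=0$ if and only if all words of length $e$ in the $\kappa_\gamma$ kill $m$. Put $\Gamma_0=N_0$ and $\Gamma_{e+1}=\sum_\gamma\kappa_\gamma(\Gamma_e)$. These finite-dimensional vector spaces decrease and are eventually zero. Since each determines the next, they decrease strictly until they vanish.

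If the cocycle $(w_S)$ represents $m$, and $f_S^{p-1}w_S=\sum_\gamma x^\gamma w_{S,\gamma}^p$, then $(w_{S,\gamma})_S$ represents $\kappa_\gamma(m)$. Put $D=(n+1)d$. We see that $\kappa_\gamma$ turns a representative of degree at most $D+j$ into one of degree at most $D+j/p$. By Lemma~\ref{lem_grob}(ii), $\Gamma_0$ is represented in degree at most $(2d)^c$, with $c$ depending only on $n$. So once $2^e>(2d)^c$, the space $\Gamma_e$ is represented in degree at most $D$, and $\dim\Gamma_e\le2^{n+1}\binom{D+n}{n}$. After that many further steps the chain reaches zero. This gives $s_0$.

Now let $\pp\subset P$ be a prime of dimension $k$. Choose $k$ variables that are algebraically independent modulo $\pp$, and invert all nonzero polynomials in them. Then $P$ becomes a polynomial ring in $n-k$ variables over a field, and $N_k$ acquires finite length. By the first part, $\theta^{s_0}(N_k)_\pp=0$. Hence $\theta^{s_0}(N_k)\subset F^{s_0}(N_{k-1})$. Iterating, we get $\theta^{(n+1)s_0}(N)=0$.
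\end{proof}

\begin{theorem}\label{thm_pos}
For $p>0$ we have $\delta_p(n,d)\le p^{C(n)d^n}$, where $C(n)$ depends only on $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_few} we may work in Setup~\ref{setup_pos}. Let $s$ be as in Lemma~\ref{lem_root}. Consider $K_0^\bullet$ and the mapping cones of $K_0^\bullet\to K_s^\bullet$ and $K_0^\bullet\to K_{s+1}^\bullet$. The number and the sizes of their differentials are bounded in terms of $n$. The entries have degree at most $D=(n+1)dp^{s+1}$, and their coefficients have complexity at most $D$. By Lemma~\ref{lem_grob}(i), after inverting an element of complexity at most $p^{C(n)d^n}$, we may assume that all these differentials have $A$-projective cokernels. The three complexes are then split over $A$, with projective cohomology.

The Frobenius map of $P$ need not be flat. However, it factors through $A[x_1^p,\dots,x_n^p]$. So there is a natural $A$-linear isomorphism $F(M)\cong(F_A(M))^{\oplus p^n}$, where $F_A$ is base change along the Frobenius map of $A$. Hence $F$ preserves $A$-projective modules and $A$-split exact sequences. In particular, $M_e=F^e(M_0)$ is projective.

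The long exact sequences of the two cones are bounded and consist of projective $A$-modules, so they split. Thus $Q=\theta^s(M_0)$ and $Q'=\theta^{s+1}(M_0)$ are $A$-direct summands of $M_s$ and $M_{s+1}$, and $F^e(Q)$ is the image of $M_e\to M_{e+s}$. The surjection $Q\to Q'$ is injective over $\Quot(A)$ by Lemma~\ref{lem_root}, and hence is injective. So $Q\cong Q'\subset F(Q)$ is an $A$-split injection, and the same holds for all the maps $F^e(Q)\to F^{e+1}(Q)$. Therefore $\HH^i_J(P)=\varinjlim F^e(Q)$ is a direct sum of projective $A$-modules.
\end{proof}

\section{Examples: pencils with many bad fibers}\label{sec_examples}

\begin{setup}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, $A=k[t]$ and $R=P$. We call $\tau\in k$ \emph{bad} for $I$ if every $0\ne a\in A$ for which all the $\HH^i_I(R)\otimes_AA_a$ are projective vanishes at $\tau$.
\end{setup}

If $I$ is generated by polynomials of degree at most $d$ in $x$ and at most $1$ in $t$, then it has at most $\delta_p(n,d)$ bad values. If $t-\tau$ lies in an associated prime of some $\HH^i_I(R)$, then $\tau$ is bad.

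\begin{proposition}\label{prop_lower_zero}
We have $\delta_0(n,d)\ge(n+1)d^n$. If $d$ is even, then $\delta_0(n,d)\ge2^{\lfloor n/h\rfloor}d^n$, where $h=41477$.
\end{proposition}

\begin{proof}
Let $k=\CC$. A general system of $n+1$ polynomials of bidegree $(1,d)$ in $(t,x)$ has $(n+1)d^n$ solutions, and each gives an associated prime of $\HH^{n+1}_I(R)$. Their $t$-coordinates are distinct: pairs of distinct points with the same $t$-coordinate form a family of dimension $2n+1$, and each pair imposes $2n+2$ conditions. This proves the first bound. We prove the second in three steps. Let $q=13824$, so that $h=3q+5$, and let $\mu_q$ be the group of $q$-th roots of unity.

\emph{Step 1: a curve with many nodes.} The construction imitates Bott--Samelson varieties for a dihedral group. Fix $\omega_1,\dots,\omega_q\in\mu_q$. On $\mathbb A^{q+1}$, with coordinates $u_0,\dots,u_q$, define affine linear functions $v_j$ by $v_0=1$ and $u_j+\omega_jv_j=u_{j-1}+\omega_jv_{j-1}$. Let $C$ be the zero set of the quadrics
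\[
(u_j-u_{j-1})(u_j-\omega_jv_{j-1}),\qquad 1\le j\le q.
\]
On $C$, the pair $(u_j,v_j)$ is either $(u_{j-1},v_{j-1})$ or the \emph{swap} $(\omega_jv_{j-1},\omega_j^{-1}u_{j-1})$. So $C$ is a union of $2^q$ lines, each parametrized by $u_0$. On a line with an even number of swaps, $u_q$ is a coordinate and $v_q$ is constant. On a line with an odd number, the roles are reversed.

Call a point of $C$ a \emph{node} if $u_0\in\mu_q$ and $u_{j-1}=\omega_jv_{j-1}$ for exactly one $j$. A node lies on exactly two lines, one even and one odd, and at a node all the $u_j,v_j$ lie in $\mu_q$. Choose the $\omega_j$ independently and uniformly at random. Fix a sequence of swaps and $u_0\in\mu_q$. Then $u_{j-1}/v_{j-1}\in\mu_q$ depends only on $\omega_1,\dots,\omega_{j-1}$. So the corresponding point is a node with probability $(1-1/q)^{q-1}>1/3$. Hence, for some choice of the $\omega_j$, there are at least $q2^q/6$ nodes.

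\emph{Step 2: quadrics with many associated points.} By the pigeonhole principle, there are $\zeta,\zeta'\in\mu_q$ such that
\[
Z=\big\{u_qu_q'u_q''=\zeta,\ \ v_qv_q'v_q''=\zeta'\big\}\ \subset\ C\times C\times C
\]
contains at least $(q2^q/6)^3/q^2=2^{h+1}$ triples of nodes. With two more coordinates, equal to $u_qu_q'$ and $v_qv_q'$, the set $Z$ is cut out by quadrics in $\mathbb A^h$.

Let $z\in Z$ be a triple of nodes, and move to a nearby point of $Z$. In each of the three factors, at most one of $u_q$ and $v_q$ changes. If one of $u_q,u_q',u_q''$ changes, then at least two do. Then at most one of $v_q,v_q',v_q''$ changes, and so none does. Thus, near $z$, we have $Z=\Sigma\cup\Sigma'$. Here $\Sigma$ is the smooth surface $u_qu_q'u_q''=\zeta$ in the product of the three even lines, and $\Sigma'$ is the analogous surface in the product of the odd lines. They meet only at $z$. By the Mayer--Vietoris sequence, $\HH^{h-1}_Z(\mathcal O_{\mathbb A^h})_z\cong\HH^h_{\{z\}}(\mathcal O_{\mathbb A^h})$. So $z$ is an associated point of $\HH^{h-1}_Z(\mathcal O_{\mathbb A^h})$.

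\emph{Step 3: products.} Pull $Z$ back along the finite flat map $(x_j)\mapsto(x_j^{d/2}+c_j)$, with general $c_j\in\CC$. We get equations of degree at most $d$ in $h$ variables, for which $\HH^{h-1}$ has at least $2^{h+1}(d/2)^h=2d^h$ associated closed points. Take $\lfloor n/h\rfloor$ copies in disjoint sets of variables, and the equation $x_j^d-1$ for each remaining variable. Let $\aaa\subset\CC[x_1,\dots,x_n]$ be the resulting ideal. By the K\"unneth formula, some $\HH^i_\aaa(\CC[x])$ has at least $2^{\lfloor n/h\rfloor}d^n$ associated closed points $z$. Choose a linear form $\ell$ that separates them, and let $I=\aaa R+(t-\ell)$. By the K\"unneth formula again, each $(\ell(z),z)$ is an associated point of $\HH^{i+1}_I(R)$. So each $\ell(z)$ is bad.
\end{proof}

The next example builds on the link between local cohomology and the stable part of Frobenius, and on the use of a Segre product with $\PP^1$, both due to Hartshorne and Speiser \cite{HS}. Recall that the \emph{stable rank} of a Frobenius-semilinear operator on a finite-dimensional $k$-vector space is the rank of its high powers. It is additive in exact sequences. If the matrix of the operator depends polynomially on $\tau\in k$, then the stable rank takes its largest value for all but finitely many $\tau$.

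\begin{proposition}\label{prop_lower_pos}
Let $q\ge3$ be a power of $p>0$, and let $w\ge1$, $n\ge2w+4$ and $d\ge wq^2$. Then $\delta_p(n,d)\ge q^l$, where $l=\lfloor(q^w-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Adding unused variables does not change the bad values, so let $n=2w+4$.

\emph{Step 1: a semilinear operator.} Let $\Omega=\{1,\dots,q\}^w$. In a basis indexed by $\Omega$, single out distinct vectors $e_0,e_1,\dots,e_l,e_1',\dots,e_l'$. Let $\Phi=(\Phi_{\eta\gamma})$ be the matrix over $k[t]$ given by
\[
e_0\mapsto te_1+e_1',\qquad e_j\mapsto e_{j+1},\quad e_j'\mapsto e_{j+1}'\quad(1\le j<l),\qquad e_l\mapsto e_0,\quad e_l'\mapsto-te_0,
\]
the other basis vectors going to zero. Let $\Phi_\tau$ be the $q$-linear operator obtained by setting $t=\tau$. Then $\Phi_\tau^{l+1}(e_0)=(\tau^{q^l}-\tau)e_0$. So $\Phi_\tau$ is nilpotent exactly when $\tau\in\FF_{q^l}$.

\emph{Step 2: a pencil of hypersurfaces.} Put
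\[
g=\sum_{\gamma,\eta\in\Omega}\Phi_{\eta\gamma}\,z^{q\gamma-\eta}\ \in\ k[t][z_1,\dots,z_w].
\]
Let $f$ be the homogenization of $y^{q-1}-g$ to degree $d$, and let $Y_\tau\subset\PP^{w+1}$ be the hypersurface it defines at $t=\tau$. Let $\sigma(\tau)$ be the stable rank of Frobenius on $\HH^w(Y_\tau,\mathcal O)\cong\HH^{w+1}(\PP^{w+1},\mathcal O(-d))$. In affine notation, this space has the basis $[\mu,b]=z^{-\mu}y^{-b}$, where $b$ and all the $\mu_j$ are positive and $|\mu|+b<d$. All other symbols $[\mu,b]$ are zero. The $q$-th power Frobenius is $\xi\mapsto f^{q-1}\xi^q$, and
\[
(y^{q-1}-g)^{q-1}=\sum_{j=0}^{q-1}y^{(q-1)j}g^{q-1-j}.
\]
The $j$-th term changes $b$ into $qb-(q-1)j$. So the span of the symbols with $b\ge q-1$ is stable, and so is the span of those with $b\ge q-2$. On the quotient only $j=q-2$ contributes, and
\[
[\mu,q-2]\ \longmapsto\ \sum_{\gamma,\eta\in\Omega}\Phi_{\eta\gamma}(\tau)\,[q(\mu-\gamma)+\eta,\ q-2].
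\]
We have $q(\mu-\gamma)+\eta\in\Omega$ only if $\mu=\gamma$. So the symbols with $\mu\notin\Omega$ span a stable subspace of this quotient. Those with $\mu\in\Omega$ are nonzero, since $wq+q-2<d$. Hence $\Phi_\tau$ is one of the quotients of a stable filtration that does not depend on $\tau$. It follows that $\sigma(\tau)$ is smaller than its general value for every $\tau\in\FF_{q^l}$.

\emph{Step 3: local cohomology.} Let $u$ and $v$ be two sets of $w+2$ variables, and
\[
I=\big(f(u),\ f(v),\ u_iv_j-u_jv_i\big)\ \subset\ R=A[u,v].
\]
Let $\aaa\subset S=k[u,v]$ be the ideal of the Segre embedding of $Y_\tau\times\PP^1$. It has the same radical as the specialization of $I$ at $\tau$. Put
\[
H=\HH^{w+1}_\mm(S/\aaa)=\bigoplus_j\HH^w\big(Y_\tau\times\PP^1,\mathcal O(j,j)\big),\qquad \mm=(u,v).
\]
By the K\"unneth formula, $H$ vanishes in negative degrees and $H_0=\HH^w(Y_\tau,\mathcal O)$. Hence the degree zero part of $\HH^{w+1}_\mm(S/\aaa^{[p^e]})=F^e(H)$ is $1\otimes H_0$. The natural maps between these spaces are given by the Frobenius action on $H_0$. By graded local duality,
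\[
\dim_k\big[\HH^{n-w-1}_\aaa(S)\big]_{-n}=\dim_k\varinjlim_e\big[\Ext^{n-w-1}_S(S/\aaa^{[p^e]},S)\big]_{-n}=\sigma(\tau).
\]
Suppose that all the $\HH^i_I(R)\otimes_AA_a$ are projective. Then they commute with base change. So $\sigma(\tau)$ is the fiber dimension of the projective $A_a$-module $[\HH^{n-w-1}_I(R)]_{-n}\otimes_AA_a$, and it is constant where $a(\tau)\neq0$. By Step 2, every $\tau\in\FF_{q^l}$ is bad.
\end{proof}

Taking $w=\lfloor n/2\rfloor-2$, and for $q$ the largest power of $p$ with $wq^2\le d$, gives the lower bound in Theorem~\ref{thmB}.

\end{document}
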